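\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\AAA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\OO{\mathcal{O}}
\newcommand\N{\mathfrak{N}}
\newcommand\p{\mathfrak{p}}
\newcommand\ff{\mathfrak{f}}
\newcommand{\id}[1]{\mathfrak{#1}}
\newcommand\ee{\mathbf{e}}
\newcommand\kk{\mathbf{k}}
\newcommand\rr{\mathbf{r}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\dd{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator*\Res{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{theorem}{section}
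\numberwithin{equation}{section}

\begin{document}

\setcounter{tocdepth}{1}

\title[A secondary term for imaginary quadratic points]{A secondary term in the count of imaginary quadratic points on a quartic del Pezzo surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Derenthal and Frei proved Manin's conjecture over imaginary quadratic fields $K$ for the quartic del Pezzo surface of type $\mathbf A_3$ with five lines. We continue its height zeta function meromorphically beyond the line $\Re s=7/9$, without any hypothesis, and compute its residue at $s=7/9$.

It follows that the error term in Manin's conjecture is $\Omega(B^{7/9})$ whenever $\zeta_K$ has no zero in $(1/2,1)$. Under the Riemann hypothesis for $\zeta_K$, smooth averages of the error term are asymptotic to an explicit multiple of $B^{7/9}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

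Fix an imaginary quadratic field $K\subset\CC$. The equations
\[
x_0x_1-x_2x_3=x_0x_3+x_1x_3+x_2x_4=0
\]
define a split quartic del Pezzo surface $S\subset\PP^4_K$ with five lines and one singular point, of type $\mathbf A_3$. For the complement $U$ of the lines and a height $H$ on $\PP^4(K)$, put
\[
N_{U,H}(B):=|\{\mathbf x\in U(K)\mid H(\mathbf x)\le B\}|,\qquad Z(s):=\sum_{\mathbf x\in U(K)}H(\mathbf x)^{-s}.
\]
For the Weil height, Derenthal and Frei \cite[Theorem 1.1]{DF} proved that
\begin{equation}\label{eq:DF}
N_{U,H}(B)=c_{S,H}B(\log B)^5+O(B(\log B)^4\log\log B),
\end{equation}
in agreement with the conjectures of Manin and Peyre \cite{FMT,Pey}.

We study what is left of $N_{U,H}(B)$ when all terms of the shape $B(\log B)^j$ have been removed. It turns out to contain a secondary term of order $B^{7/9}$, which limits every possible power saving in \eqref{eq:DF}.

\subsection{Background}
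Harmonic analysis gives access to the height zeta functions of toric varieties \cite{BT} and of equivariant compactifications of vector groups \cite{CLT} over any number field. The surface $S$ is not an equivariant compactification of an algebraic group (see \cite[\S9]{DF}), and \eqref{eq:DF} was obtained with a universal torsor. Over number fields, that method has since been applied to other quartic surfaces \cite{FP,DP} and to split quintic surfaces \cite{BD}, with error terms that save at most a power of $\log B$.

More is known over $\QQ$. De la Bret\`eche and Browning \cite{BB} continued the height zeta function of the quartic surface of type $\mathbf D_5$ meromorphically to $\Re s>5/6$. Their description involves a quotient of Riemann zeta functions, like our formula \eqref{eq:A1} below. Results of the same kind are in \cite{BBD,Lou}. For the toric cubic surface $x_0^3=x_1x_2x_3$, de la Bret\`eche and Swinnerton-Dyer \cite{BSD} analyzed the further poles under the Riemann hypothesis, and were led to a secondary term of order $B^{9/11}$.

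\subsection{Results}
Write $\|z\|:=|z|^2$ for $z\in\CC$. We treat the \emph{Weil height} of \cite{DF} and the \emph{Euclidean height}, given by
\[
\frac{\max_i\|x_i\|}{\N(x_0\OO_K+\dots+x_4\OO_K)}\qquad\text{and}\qquad\frac{\sum_i\|x_i\|}{\N(x_0\OO_K+\dots+x_4\OO_K)}.
\]
In either case, let $H_\infty(x,y)$ be the value of the numerator at
\begin{equation}\label{eq:param}
(x,\ y,\ 1,\ xy,\ -xy(x+y)).
\end{equation}
Let $\Delta_K$ be the discriminant of $K$, let $\kappa$ be the residue of $\zeta_K$ at $1$, and let $\Theta$ be the supremum of the real parts of the zeros of $\zeta_K$. With Lebesgue measure on $\CC^2$, put
\begin{align*}
c_{S,H}&:=\frac{\kappa^6}{1080|\Delta_K|}\prod_\p\Bigl(1-\frac1{\N\p}\Bigr)^6\Bigl(1+\frac6{\N\p}+\frac1{\N\p^2}\Bigr)\int_{\CC^2}\frac1{H_\infty(x,y)},\\
c'_{S,H}&:=\frac{8\kappa}{7|\Delta_K|}\cdot\frac{\zeta_K(\frac19)\zeta_K(\frac13)^2\zeta_K(\frac59)^2\zeta_K(\frac{11}9)}{\zeta_K(\frac23)^2\zeta_K(\frac89)^3}\,Q(\tfrac79)\int_{\CC^2}\frac{\|x\|^{2/9}}{H_\infty(x,y)^{7/9}}.
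\end{align*}
For the Weil height, the first constant is the one in \eqref{eq:DF}. In the second, $Q(7/9)>0$ is the absolutely convergent Euler product \eqref{eq:Q}. By the functional equation of $\zeta_K$, the constant $c'_{S,H}$ is defined and positive if
\begin{equation}\label{eq:nonzero}
\zeta_K(\tfrac59)\,\zeta_K(\tfrac23)\,\zeta_K(\tfrac89)\ne0.
\end{equation}

\begin{theorem}\label{thm:main}
Let $K$ be an imaginary quadratic field, and let $H$ be the Weil height or the Euclidean height. There are an absolute constant $\sigma_0<7/9$ and a polynomial $P$ of degree $5$ with leading coefficient $c_{S,H}$ such that
\[
E(B):=N_{U,H}(B)-BP(\log B)
\]
has the following properties as $B\to\infty$.
\begin{enumerate}
\item We have $E(B)\ll B^{1-\delta}$ for some $\delta>0$.
\item If \eqref{eq:nonzero} holds, then $\limsup|E(B)|B^{-7/9}\ge c'_{S,H}>0$.
\item Let $W\in C_c^\infty(\RR_{>0})$ and $\epsilon>0$. If $\Theta<2/3$, then
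\[
\int_0^\infty E(Bu)W(u)\dd u=c'_{S,H}B^{7/9}\int_0^\infty u^{7/9}W(u)\dd u+O_W\bigl(B^{\sigma_0+\epsilon}+B^{(4+\Theta)/6+\epsilon}\bigr).
\]
If $\Theta\ge2/3$, the left-hand side is $O_W(B^{(4+\Theta)/6+\epsilon})$.
\end{enumerate}
For the Euclidean height, one may take $\sigma_0=3/4$.
\end{theorem}

Condition \eqref{eq:nonzero} holds whenever $|\Delta_K|\le3\cdot10^8$, since these $\zeta_K$ have no positive real zeros \cite{Wat}. By the zero density estimate in \cite{HB}, it also holds for almost all $K$. For all these fields, (2) is unconditional. If $\Theta=1/2$, then (3) shows that $B^{7/9}$ is the exact order of the averaged error term. The recent preprint \cite{OAI} gives $\Theta\le7/8$, which makes the average in (3) $O_W(B^{13/16+\epsilon})$ for every $K$; we do not use this. One expects $E(B)\sim c'_{S,H}B^{7/9}$ without averaging. We cannot prove that, even under the generalized Riemann hypothesis.

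Theorem~\ref{thm:main} rests on the following unconditional result.

\begin{theorem}\label{thm:zeta}
With $K$, $H$ and $\sigma_0$ as above, $Z(s)$ extends meromorphically to $\Re s>\sigma_0$. On this half-plane, the function
\[
(s-1)^6(9s-7)\bigl((6s-5)\zeta_K(6s-4)\bigr)^2\bigl((5s-4)\zeta_K(5s-3)\bigr)^3Z(s)
\]
is holomorphic. If $\zeta_K(2/3)\zeta_K(8/9)\ne0$, the residue of $Z(s)/s$ at $s=7/9$ is $c'_{S,H}$.
\end{theorem}

\subsection{Techniques and plan of the paper}
Sections~\ref{sec:L} and~\ref{sec:tools} contain the analytic tools. In Section~\ref{sec:passage}, we write $Z(s)$ as a sum over a family of lattices in $\CC^2$. This is a local form of the torsor parameterization in \cite[\S9.1]{DF}. Each lattice carries two integers $m,n$ and has weight $(m^2n)^{-s}$. After removing the terms that come from three lines in the dual lattices, we are left with a remainder.

We estimate the part of the remainder with $m\asymp M$ and $n\asymp N$ twice. In Section~\ref{sec:first}, additive Poisson summation gives the bound $M^{1+\lambda}N$ for a certain $\lambda\ge0$. In Section~\ref{sec:second}, multiplicative Poisson summation gives $M^2N^{1/2}$. The latter follows \cite{BT}, except that characters of every conductor occur because $S$ is not toric. Combining two such bounds is a form of the convexity principle for multiple Dirichlet series \cite{DGH}. It continues the remainder to
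\begin{equation}\label{eq:sigma0}
\Re s>\sigma_0:=\frac{3-\lambda}{4-2\lambda}.
\end{equation}

For the Euclidean height, $\lambda=0$. The Weil height is not differentiable, and the usual smoothing argument for lattice points \cite{Hla} gives $\lambda=1/5$. This leads to $\sigma_0=7/9$ and just misses the pole. We obtain $\lambda<1/5$ by applying van der Corput's method to the dual sum, an idea used for convex bodies by Kr\"atzel and Nowak \cite{KN}.

The pole at $7/9$ appears among the removed terms, which we evaluate in Section~\ref{sec:main}. Section~\ref{sec:proof} completes the proofs.

\subsection{Notation}
We write $h_K$ for the class number, $\omega_K$ for the number of units, and $\gamma:=2\pi/\sqrt{|\Delta_K|}$, so that $\kappa=\gamma h_K/\omega_K$. For a prime ideal $\p$, let $q:=\N\p$. Let $\br{z_1,\dots,z_k}:=1+|z_1|+\dots+|z_k|$, $u^+:=\max\{u,0\}$ and $\mathrm e(u):=\exp(2\pi iu)$.

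From now on, $\mathrm dx$ on $\CC$ is $\gamma/\pi$ times Lebesgue measure, and $\mathrm d^\times x:=\mathrm dx/(\gamma\|x\|)$. At finite places, $\OO_\p$ has additive measure $1$ and $\OO_\p^\times$ has multiplicative measure $1$. The Fourier transform on $\CC^2$ is
\[
\hat G(\xi):=\int G(x,y)\,\mathrm e\bigl(-\Tr_{\CC/\RR}((\xi_0x+\xi_1y)/\sqrt{\Delta_K})\bigr)\dd x\dd y.
\]
Thus $\OO_K^2$ is self-dual and has covolume $1$.

The letters $\epsilon$, $\delta$ and $C$ denote an arbitrarily small, a sufficiently small and a sufficiently large positive constant. Their values may change from line to line. Implied constants may depend on $K$, on $\epsilon$, and on compact sets containing the real parts of the complex variables. The exponent in $|s|^C$ may depend on $\epsilon$.

\section{Hecke $L$-functions}\label{sec:L}

By a \emph{character}, we mean a unitary character $\chi$ of $\AAA_K^\times/K^\times$ whose infinite component is $(z/|z|)^{\nu(\chi)}$ for some $\nu(\chi)\in\ZZ$. Its conductor is $\ff(\chi)$. The Poisson formula for $K^\times\subset\AAA_K^\times$ reads
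\begin{equation}\label{eq:poisson}
\sum_{x\in K^\times}\Psi(x)=\frac\gamma\kappa\sum_\chi\frac1{2\pi i}\int_{\Re w=c}\biggl(\int_{\AAA_K^\times}\Psi(x)\chi(x)|x|^w\dd^\times x\biggr)\dd w.
\end{equation}
It holds if $\Psi$ is continuous, $\Psi|\cdot|^c$ is integrable, $\sum_{x\in K^\times}|\Psi(xz)|$ converges locally uniformly in $z$, and the outer sum and integral converge absolutely.

For $0\le\sigma\le1$ and away from the pole, we have the convexity bound
\[
L(\sigma+it,\chi)\ll\bigl(\N\ff(\chi)\br{\nu(\chi),t}^2\bigr)^{(1-\sigma)/2+\epsilon}.
\]
We also need two classical mean values (compare \cite{Duk}).

\begin{lemma}\label{lem:moments}
Let $1/2\le\sigma<1$ and $T\ge1$. For every nonzero ideal $\ff$,
\[
\sum_{\ff(\chi)\mid\ff,\ |\nu(\chi)|\le T}\int_{-T}^T|L(\sigma+it,\chi)|^4\dd t\ll(\N\ff\,T^2)^{1+\epsilon}.
\]
For fixed $\chi$, we have $\int_{-T}^T|L(\sigma+it,\chi)|^2\dd t\ll T^{1+\epsilon}$.
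\end{lemma}

\begin{proof}
We may restrict to $\ff(\chi)=\ff$. By the approximate functional equation for $L(s,\chi)^2$ \cite[Theorem 5.3]{IK} and Mellin inversion, it is enough to prove the same bound for the mean square of
\[
\sum_{\N\id a\asymp X}c(\id a)\chi(\id a)\N\id a^{-it},\qquad c(\id a)\ll X^{-1/2+\epsilon},\quad X\le(\N\ff\,T^2)^{1+\epsilon}.
\]
Insert Fej\'er kernels in $\nu(\chi)$ and $t$, and expand the square. By orthogonality, only pairs $\id a,a\id a$ with $a\in1+\ff\id a^{-1}$ and $|a-1|\ll1/T$ remain, each with weight $O(\N\ff\,T^2)$. Given $\id a$, there are $O(1+X/(\N\ff\,T^2))$ such $a$. This proves the first claim. For the second, apply the mean value theorem \cite[Theorem 9.1]{IK} to the approximate functional equation for $L(s,\chi)$, which has length $T^{1+\epsilon}$.
\end{proof}

\section{Lattice points and integrals}\label{sec:tools}

Derivatives of functions on $\CC^2$ are taken with respect to real coordinates, unless the function is holomorphic.

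\begin{lemma}\label{lem:L2}
Let $T_0,T_1\ge1$. Let $\mu$ be a measure on $\CC^2$ that has mass at most $a_1$ on every unit ball, and mass at most $a_2R^4(T_0T_1)^2$ on $\{|\xi_0|\le RT_0,\ |\xi_1|\le RT_1\}$ for every $R\ge1$. Let $G$ be smooth and supported in a fixed ball. Assume that its derivatives of order $j$ in $x$ and $k$ in $y$ have $L^2$-norm $O_{j,k}(a_3T_0^jT_1^k)$. Then
\[
\int|\hat G|\dd\mu\ll\sqrt{a_1a_2}\,a_3T_0T_1.
\]
\end{lemma}

\begin{proof}
Let $w(\xi):=\br{\xi_0/T_0,\xi_1/T_1}^6$. Then $\int w^{-1}\dd\mu\ll a_2(T_0T_1)^2$. Since $\hat G$ equals its convolution with a fixed Schwartz function, $w|\hat G|^2\ll(w|\hat G|^2)*\br{\cdot}^{-5}$. Plancherel's theorem gives $\int w|\hat G|^2\dd\mu\ll a_1a_3^2$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

Let $g$ be a squarefree binary form of degree $d\in\{2,3\}$. A \emph{flex} is a point of the real hypersurface $\{|g|=1\}\subset\CC^2$ at which the Hessian determinant of $g$ vanishes.

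\begin{lemma}\label{lem:vdC}
Let $0<\rho\le1$. Let $w$ be a smooth function with derivatives of order $k$ bounded by $O_k(\rho^{-k})$, supported in a fixed ball and at distance $\gg\rho$ from the flexes. Let $I$ be the Fourier transform of $w$ times the surface measure of $\{|g|=1\}$. Let $\Gamma\subset\CC^2$ be an $\OO_K$-stable lattice of covolume $V$, and let $\Gamma^\circ$ be the complement in $\Gamma$ of three complex lines through $0$. Then, for $T\ge1$,
\[
\sum_{\substack{\xi\in\Gamma^\circ\\T<|\xi|\le2T}}I(\xi)\ll\frac{\rho^{-C}}{T^{3/2}}\Bigl(\frac{V^{3/4}}{T^2}+\frac1T\Bigr)^\delta\,|\{\xi\in\Gamma^\circ\mid|\xi|\le4T\}|,
\]
where $C$ and $\delta$ depend only on $g$.
\end{lemma}

\begin{proof}
We proceed in three steps.

\emph{Stationary phase.} Parameterize the hypersurface locally as $e^{i\theta}p$, with $p$ on the curve $g=1$. After translating $\theta$, the phase of $I(\xi)$ is $c_0\Re(e^{i\theta}\xi\cdot p)$ for a constant $c_0>0$. At a critical point, $\xi=c\nabla g(p)$ with $c\in\CC^\times$. Away from the flexes, the map $(c,p)\mapsto c\nabla g(p)$ is locally biholomorphic, and $p$ is a nondegenerate critical point of $\xi\cdot p$ on the curve. Locally, we may therefore define
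\[
g^*(\xi):=\xi\cdot p=cd\ne0.
\]
This function is holomorphic and homogeneous of degree $1$, with $\nabla g^*=p$.

Split $w$ into $\rho^{-O(1)}$ pieces whose diameter is a small multiple of a large power of $\rho$. If a piece is not close to a critical point, we integrate by parts. Otherwise, choose a holomorphic coordinate $z$ on the curve such that $\xi\cdot p=g^*(\xi)\exp(z^2)$. After another translation of $\theta$, the phase becomes $c_0|g^*(\xi)|\exp(\Re z^2)\cos\theta$, a multiple of a fixed Morse function. By Cauchy's estimates, the derivatives of this change of variables are bounded by powers of $1/\rho$. Hence, for $|\xi|\asymp T$, \cite[Theorem 7.7.5]{Hor} writes $I(\xi)$ as a sum of $\rho^{-O(1)}$ terms
\begin{equation}\label{eq:phase}
T^{-3/2}a(\xi/T)\,\mathrm e(\pm c_0|g^*(\xi)|)+O(\rho^{-C}T^{-5/2}),
\end{equation}
where $a$ and $\nabla a$ are $O(\rho^{-C})$.

\emph{Nondegeneracy of the phase.} We claim that $\sqrt{g^*}$ is not affine on an open piece of any complex line $\xi+\CC v$. Suppose it is. Then $g^*$ agrees there with the square of an affine function. The existence of $p$ with $g(p)=1$ and $\xi=g^*\nabla g(p)/d$ is a constructible condition, so it holds for this square at all but finitely many points of the line. As $g$ is squarefree, $|\nabla g|\gg1$ on $g=1$. So the square is $O(|\xi|)$, and therefore constant. It follows that $v\cdot p=0$ along the line. Thus the direction of $p$ is constant, and so is that of $\xi$. Then $v$ is parallel to $\xi$, contradicting $\xi\cdot p\ne0$.

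At $\xi=\nabla g(p)$, the quotients $\partial_v^k\sqrt{g^*}/\sqrt{g^*}$ with $k\ge2$ are forms in $v$ whose coefficients are regular functions on the curve minus its flexes. By the claim, they have no common zero with $v\ne0$. By noetherianity, the same is true of those with $k\le k_0$, for some $k_0$. By \L ojasiewicz's inequality, for every unit vector $v$ and at every point in the support of $a$, there is $k\in[2,k_0]$ with $|\partial_v^k\sqrt{g^*}|\gg\rho^C$. Now
\[
\partial_v^k\bar\partial_v^k|g^*|=|\partial_v^k\sqrt{g^*}|^2.
\]
Fix $2k_0+1$ elements $b\in\OO_K$ that are pairwise linearly independent over $\RR$. For one of them, the real derivative of $|g^*|$ of order $2k$ in the direction $bv$ is $\gg\rho^C$ in absolute value. This persists on a ball of radius $\gg\rho^{C}$. Given $v$, we may thus subdivide $a$ and assume that it is supported in such a ball.

\emph{Summation.} Let $v$ be a shortest nonzero vector of $\Gamma$, so that $|v|\ll V^{1/4}$. If $T\ll1$ or $|v|\ge T^{2/3}$, the lemma follows from \eqref{eq:phase}. Otherwise, $L:=T/|v|\ge T^{1/3}$ is large. Consider a coset of $\OO_Kv$ that contains a point of our sum. It has at most three points outside $\Gamma^\circ$, and $\gg L^2$ points of $\Gamma^\circ$ with $|\xi|\le4T$. Its points with $|\xi|\le2T$ lie in $O(L)$ progressions $\xi+\ZZ bv$. Since $T/L^3\ll V^{3/4}/T^2$, partial summation reduces the lemma to the bound
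\begin{equation}\label{eq:onedim}
\sum_{j/L\in\mathcal I}\mathrm e(T\Phi(j/L))\ll\rho^{-C}L\vartheta^\delta,\qquad\vartheta:=(T/L^3)^{1/6}+T^{-1/6}.
\end{equation}
Here $\mathcal I$ is an interval of length $O(1)$ on which $|\Phi^{(2k)}|\gg\rho^C$ and $\Phi'''\ll\rho^{-C}$.

The set where $|\Phi'''|\le\vartheta$ consists of $O(1)$ intervals of total length $O(\rho^{-C}\vartheta^{1/(2k-3)})$. There we estimate trivially. On the other intervals, we use the third derivative test \cite[Theorem 5.11]{Tit}: if $\lambda_3\le|\phi'''|\le A\lambda_3$ on an interval of length $O(L)$, then $\sum\mathrm e(\phi(j))\ll A^{1/2}L\lambda_3^{1/6}+L^{1/2}\lambda_3^{-1/6}$. With $\lambda_3=\vartheta T/L^3$ and $A\ll\rho^{-C}/\vartheta$, this is $O(\rho^{-C}L\vartheta^{2/3})$, and \eqref{eq:onedim} follows.
\end{proof}

We turn to the Mellin transform of $f:=H_\infty^{-s}$, namely
\[
\tilde f(\nu;w_0,w_1):=\int f(x,y)\Bigl(\frac{x\bar y}{|xy|}\Bigr)^\nu\|x\|^{w_0}\|y\|^{w_1}\dd^\times x\dd^\times y\qquad(\nu\in\ZZ).
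\]
The following functions of $\alpha,\beta,w_0,w_1\in\CC$ are used throughout the paper:
\begin{equation}\label{eq:si}
\begin{aligned}
s_1&:=\alpha-w_1,&s_2&:=\alpha+\beta-w_0-w_1,\\
s_3&:=\alpha-w_0,&s_4&:=\beta+w_0-w_1,\\
s_5&:=1+\alpha-w_0-w_1,\qquad&s_6&:=\beta-w_0+w_1,\\
s_7&:=w_0,&s_8&:=w_1.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:mellin}
Let $\Re s\ge3/4$.
\begin{enumerate}
\item If all $\Re s_i$ are positive for $(\alpha,\beta)=(2s,s)$, then $\tilde f$ converges absolutely and is $O(|s|^2\br{w_0+w_1}^{-2})$.
\item For $t\in\RR$, the integral of $|\tilde f(\nu;\frac12+it_0,\frac12+it_1)|$ over each of the lines $t_0=t$, $t_1=t$ and $t_0-t_1=t$ is $O(|s|^C\br{\nu,t}^{-2+\epsilon})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose first that $|x+y|\asymp|x|+|y|$ or $|x|+|y|\ll1$. Up to $O(1)$, minus the logarithm of the modulus of the integrand is then a piecewise linear function of $(-\log\|x\|,-\log\|y\|)$. The rays of its fan are spanned by
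\[
(0,-1),\ (-1,-1),\ (-1,0),\ (-1,1),\ (0,1),\ (1,0),\ (1,-1),
\]
and its values there are the real parts of $s_1,s_2,s_3,s_6,s_8,s_7,s_4$. Next, the region $\|x\|\asymp Y$, $\max\{1,\|x+y\|\}\asymp X$, with $X/Y$ small, contributes $O(X^{-\Re s_2}(Y/X)^{-\Re s_5})$. This proves convergence. For fixed $x/y$, the function $\log H_\infty$ is convex in $\log\|y\|$, with slope in $[0,3]$. Two integrations by parts in this variable give the bound.

(2) Let $k(s,z):=1/z+1/(s-z)$ for the Weil height, and $k(s,z):=\Gamma(z)\Gamma(s-z)/\Gamma(s)$ for the Euclidean height. These are the Mellin transforms of $\max\{1,u\}^{-s}$ and $(1+u)^{-s}$. In the first case $H_\infty$ is the maximum of $\max\{1,\|x\|\}\max\{1,\|y\|\}$ and $\|xy(x+y)\|$. In the second, the same holds with sums in place of maxima. Therefore
\[
f=\frac1{(2\pi i)^3}\iiint\frac{k(s,z)k(s-z,z_0)k(s-z,z_1)}{\|x\|^{z_0+z}\|y\|^{z_1+z}\|x+y\|^z}\dd z_0\dd z_1\dd z,
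\]
where we take $\Re z=2\epsilon$ and $\Re z_j=1/2-3\epsilon$. In both cases, the numerator is
\[
\ll|s|^C\bigl(\br{z_0}\br{z_0+z}\br{z_1}\br{z_1+z}\bigr)^{-1}.
\]
Put $x=\zeta y$ and $u_j:=w_j-z_j-z$, so that $\Re u_j=\epsilon$. By Mellin inversion, the integration over $y$ in $\tilde f$ restricts the triple integral to $u_0+u_1=z$. The integral over $\zeta$ is the complex beta integral \cite[Chapter 2]{GGPS}
\[
\int\Bigl(\frac\zeta{|\zeta|}\Bigr)^\nu\frac{\|\zeta\|^{u_0}}{\|1+\zeta\|^z}\dd^\times\zeta=\pm\frac{\Gamma(1-z)}{\Gamma(z)}\prod_{j=0}^1\frac{\Gamma(u_j+|\nu|/2)}{\Gamma(1-u_j+|\nu|/2)}.
\]
By Stirling's formula, this is $O(\br z(\br{\nu,u_0}\br{\nu,u_1})^{-1+2\epsilon})$.

Let $\tau:=\Im z$. Let $a_j$ be the smaller in absolute value of $\Im z_j$ and $\Im(z_j+z)$, and let $p$ be the smaller of $\Im u_0$ and $\Im u_1$ in the same sense. In each of the eight cases, $\tau,a_0,a_1,p$ serve as variables of integration. In each of the three pairs, the larger member is also $\gg|\tau|$. So the integrand is
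\[
\ll|s|^C\frac{\br{\nu,\tau,a_0,a_1,p}^{-1+4\epsilon}}{\br\tau\br{a_0}\br{a_1}\br{\nu,p}}.
\]
Each of the three lines is given by equating $t$ to an integral linear form in $\tau,a_0,a_1,p$ in which $p$ occurs. Hence the numerator is $O(\br{\nu,t}^{-1+7\epsilon}\br{\tau,a_0,a_1,p}^{-3\epsilon})$. Moreover, some factor of the denominator whose variable occurs in the form is $\gg\br{\nu,t}$. We eliminate that variable, and the integral over the other three converges.
\end{proof}

\section{Passage to a family of lattices}\label{sec:passage}

The map \eqref{eq:param} identifies $(K^\times)^2$ with $U(K)$, and
\[
H=H_\infty(x,y)\prod_\p\max\{1,|x|_\p,|y|_\p,|xy|_\p,|xy(x+y)|_\p\}.
\]
Let $\mathcal G$ be the graph on $\{1,\dots,8\}$ formed by the cycle $1,2,3,6,8,7,4$ and the edge $\{2,5\}$. It is the configuration of negative curves in \cite[\S9.1]{DF}.

\subsection{The lattices}
Fix $\p$. To $(x,y)\in K_\p^2$, with valuations $a$ and $b$, we attach a vector $\ee=(e_1,\dots,e_6)\in\ZZ_{\ge0}^6$. Entries that are not specified are $0$.
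\begin{itemize}
\item If $a,b\ge0$, then $\ee=0$.
\item If $b<0$ and $b<a$, put $e_4=-b$ for $a\ge-b$, put $(e_1,e_4)=(-a-b,a)$ for $0\le a<-b$, and put $(e_1,e_2)=(a-b,-a)$ for $a<0$.
\item If $a<0$ and $a<b$, do the same with $(a,e_1,e_4)$ and $(b,e_3,e_6)$ interchanged.
\item If $a=b<0$, put $e_5=\min\{v_\p(x+y),0\}-a$ and $e_2=-a-e_5$.
\end{itemize}
The support of $\ee$ is empty, a vertex or an edge of $\mathcal G$. Put
\[
m_\p:=q^{e_1+e_2+e_3+e_5},\qquad n_\p:=q^{e_2+e_4+e_6}.
\]
In each case, the local height is $m_\p^2n_\p$. On pairs of finite adeles, we define $\phi_{\alpha,\beta}:=\prod_\p m_\p^{-\alpha}n_\p^{-\beta}$. Then $H^{-s}=\phi_{2s,s}f$.

For $\rr=(r_0,r_1,r_2)\in\ZZ^2\times\ZZ_{\ge0}$, the lattice
\[
\Lambda_\p(\rr):=\p^{r_0}\times\p^{r_1}+\p^{\max\{r_0,r_1\}-r_2}(1,-1)\subset K_\p^2
\]
has volume $q^{r_2-r_0-r_1}$. Its dual is given by
\begin{equation}\label{eq:dual}
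v_\p(\xi_0)\ge-r_0,\qquad v_\p(\xi_1)\ge-r_1,\qquad v_\p(\xi_0-\xi_1)\ge r_2-\max\{r_0,r_1\}.
\end{equation}
Let $\rr(\ee):=(e_4-e_2-e_3-e_6,\ e_6-e_1-e_2-e_4,\ e_5)$. By inclusion--exclusion, the indicator function of the set of $(x,y)$ with given $\ee$ is a linear combination of the indicator functions of lattices $\Lambda_\p(\rr(\ee)+\kk)$. The vectors $\kk=[k_0,k_1,k_2]$ and their coefficients are as follows.
\[
\begin{array}{c|l}
\text{support of }\ee&\text{combination}\\\hline
\emptyset&[0,0,0]\\
\{4\}&[0,0,0]-[0,1,0]\\
\{6\}&[0,0,0]-[1,0,0]\\
\{5\}&[0,0,0]-[0,0,-1]\\
\text{containing $1$ or $3$}&[0,0,0]-[1,0,0]-[0,1,0]+[1,1,0]\\
\{2\}&[0,0,0]-[1,0,0]-[0,1,0]-[1,1,1]+2[1,1,0]\\
\{2,5\}&[0,0,0]-[0,0,-1]-[1,1,1]+[1,1,0]
\end{array}
\]
Put $\iota:=k_0+k_1-k_2$, which is positive unless $\kk=0$. For $\rr=\rr(\ee)+\kk$, the volume $V_\p$ of $\Lambda_\p(\rr)$ satisfies
\begin{equation}\label{eq:vol}
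V_\p=m_\p q^{e_2-\iota}=m_\p n_\p q^{-e_4-e_6-\iota}.
\end{equation}
Going through the rows of the table, one finds
\begin{equation}\label{eq:rows}
\begin{gathered}
\min\{r_0,r_1\}\le0,\qquad e_2-\iota\le\min\{-r_0,-r_1\}^+,\\
r_0^++r_1^++(r_0+r_1)^+\le e_4+e_6+\iota.
\end{gathered}
\end{equation}

Choose a pair $(\ee,\kk)$ at each $\p$, with $\ee=0$ at almost all $\p$. This defines an $\OO_K$-lattice $\Lambda\subset K^2\subset\CC^2$. Let $m$, $n$, $V$ and $c_\Lambda$ be the products of the $m_\p$, $n_\p$, $V_\p$ and of the coefficients. Sums over $\Lambda$ run over all such choices. Then $\Lambda$ has covolume $1/V$, its dual $\Lambda^*$ has covolume $V$, and
\begin{equation}\label{eq:expansion}
\phi_{\alpha,\beta}=\sum_\Lambda c_\Lambda m^{-\alpha}n^{-\beta}\mathbf 1_\Lambda,\qquad mn\OO_K^2\subset\Lambda\subset(mn)^{-1}\OO_K^2.
\end{equation}
For given $m,n$, the sum of the $|c_\Lambda|$ is $O((mn)^\epsilon)$. Also $V\le m\gcd(m,n)$ by \eqref{eq:vol}. Writing $\sum'$ for a sum over all $\Lambda$ with $m\le2M$ and $n\le2N$, we get
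\begin{equation}\label{eq:count}
{\sum}'|c_\Lambda|\ll(MN)^{1+\epsilon},\qquad{\sum}'|c_\Lambda|V\ll M(MN)^{1+\epsilon}.
\end{equation}

Let $\Lambda^\circ:=\{\xi\in\Lambda^*\mid\xi_0\xi_1(\xi_0-\xi_1)\ne0\}$. On average, these sets do not cluster.

\begin{lemma}\label{lem:measure}
Let $\cB\ge2MN$. Let $\mu$ be the restriction to $|\xi|\le\cB^C$ of the measure
\[
\frac1{MN}{\sum}'|c_\Lambda|V\sum_{\xi\in\Lambda^\circ}\delta_\xi.
\]
\begin{enumerate}
\item For all $R_0,R_1>0$, the set $\{|\xi_0|\le R_0,\ |\xi_1|\le R_1\}$ has mass $O(\cB^\epsilon R_0^2R_1^2)$. This remains true if each $\Lambda$ is given the extra weight $\max\{1,V/m\}$.
\item Every unit ball has mass $O(\cB^\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be in the support of $\mu$. Let $\id d_0,\id d_1,\id d$ be the denominator ideals of $\xi_0,\xi_1,\xi_0\xi_1$, and let $\id g$ be the greatest common divisor of the numerators of $\xi_0$ and $\xi_1$. All numerators and denominators that occur have norm $\cB^{O(1)}$. If $\xi\in\Lambda^\circ$, then \eqref{eq:dual}--\eqref{eq:rows} give, prime by prime,
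\[
V/(mn)\le\N(\id d_0\id d_1\id d)^{-1},\qquad V/m\le\N\id g.
\]
Consider the Euler product for the sum of $V(mn)^{-1-\epsilon}$ over these $\Lambda$. Each factor is $O(1)$ times the corresponding factor of $\N(\id d_0\id d_1\id d)^{-1}$. If $\xi_0,\xi_1,\xi_0-\xi_1$ are units at $\p$, then $\ee\ne0$ forces $\kk\ne0$, so the factor is $1+O(q^{-1-\epsilon})$. Hence
\[
\mu(\{\xi\})\ll\cB^\epsilon\,\N(\id d_0\id d_1\id d)^{-1}.
\]

Write $\id d_0=\id a\id k$ and $\id d_1=\id b\id l$, where $\id a$ is the greatest common divisor of $\id d_0$ and the numerator of $\xi_1$, and $\id b$ is defined symmetrically. Then $\id d=\id k\id l$. Given $\xi_1$, there are $O(\cB^\epsilon)$ choices for $\id a,\id b,\id g$. Given also $\id k$, the number of nonzero $\xi_0\in\id b\id g\id d_0^{-1}$ with $|\xi_0|\le R_0$ is $O(R_0^2\N\id d_0/\N(\id b\id g))$. So the mass in (1), with the extra weight, is
\[
\ll\cB^\epsilon R_0^2\sum_{0<|\xi_1|\le R_1}\frac1{\N\id d_1^2}\sum_{\id k}\frac1{\N\id k}\ll\cB^{2\epsilon}R_0^2R_1^2.
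\]
For (2), we ignore $\id g$ and assume by symmetry that $\N\id d_0\ge\N\id d_1$. Then $\id b\id d_0^{-1}$ and $\id d_1^{-1}$ have norm at most $1$. The same counts therefore hold in unit discs with arbitrary centres.
\end{proof}

\subsection{The Euler product}
For characters $\chi_0,\chi_1$, put
\[
(\psi_1,\dots,\psi_8):=(\bar\chi_1,\ \bar\chi_0\bar\chi_1,\ \bar\chi_0,\ \chi_0\bar\chi_1,\ \bar\chi_0\bar\chi_1,\ \bar\chi_0\chi_1,\ \chi_0,\ \chi_1).
\]
Let $\tilde\phi$ be the integral of $\phi_{\alpha,\beta}(x,y)\chi_0(x)\chi_1(y)|x|^{w_0}|y|^{w_1}$ over pairs of finite ideles.

\begin{lemma}\label{lem:euler}
The integral $\tilde\phi$ converges if all $\Re s_i>1$. It vanishes unless $\chi_0\chi_1$ has trivial conductor. In that case, with $\ff:=\ff(\chi_0)$,
\[
\tilde\phi=\prod_{i=1}^8L(s_i,\psi_i)\prod_\p Q_\p.
\]
For $\p\nmid\ff$, we have
\begin{equation}\label{eq:Qp}
Q_\p=\sum_{J\subset\{1,\dots,8\}}(-1)^{|J|}(1-|J|+\varepsilon_J)\prod_{i\in J}X_i+\frac{X_5-X_2}{q-1}\prod_{i\ne2,5}(1-X_i),
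\end{equation}
where $X_i:=\psi_i(\p)q^{-s_i}$ and $\varepsilon_J$ is the number of edges of $\mathcal G$ within $J$. The product $\prod_\p Q_\p$ converges absolutely and is $O(\N\ff^{-\Re s_5+\epsilon})$ whenever
\begin{equation}\label{eq:region}
\Re\beta>0,\quad\Re s_i>0\text{ for all $i$},\quad\Re(s_i+s_j)>1\text{ for all nonadjacent $i\ne j$}.
\end{equation}
If the characters are trivial and all $s_i$ are real and positive, then $Q_\p>0$.
\end{lemma}

\begin{proof}
The vanishing holds because $\phi_{\alpha,\beta}$ is invariant under multiplying $x$ and $y$ by the same local unit. Let $\p\nmid\ff$ and $Y_i:=X_i/(1-X_i)$. For fixed $a=b$, the condition $v_\p(x+y)\ge a+j$ with $j\ge1$ has measure $q^{1-j}/(q-1)$. Summing geometric series over the cases in the definition of $\ee$, we find that the local integral is
\[
1+\sum_iY_i+\sum_{\text{edges }\{i,j\}}Y_iY_j+\frac{Y_5-Y_2}{q-1}.
\]
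Multiplication by $\prod_i(1-X_i)$ gives \eqref{eq:Qp}. The last claim holds because the integrand is then positive. The coefficient of $J$ vanishes if $J$ spans a tree. Every other nonempty $J$ contains a nonadjacent pair, so $Q_\p=1+O(q^{-1-\delta})$ under \eqref{eq:region}.

Now let $\p^c$ exactly divide $\ff$, with $c\ge1$. Only the case $a=b<0$ contributes, and the integral of $\chi_0$ over $1+\p^j$ vanishes for $j<c$. What remains are the terms with $e_5\ge c$, and those with $e_5=c-1$ and $e_2\ge1$. Since $|X_2|/q\le|X_5|$, their sum is $O(q^{-c\Re s_5})$.
\end{proof}

\subsection{Splitting the height zeta function}
Let $l_0:=x$, $l_1:=y$ and $l_2:=x+y$. Each $l_j(\Lambda)$ is a fractional ideal. For a function $G$ on $\CC^2$, put
\[
\cS(G):=\sum_{(x,y)\in\Lambda}G(x,y),\qquad\cS_j(G):=V\,\N(l_j(\Lambda))\sum_{z\in l_j(\Lambda)}\int_{l_j=z}G,
\]
where the lines are parameterized by $x$ or $y$. A star on $\cS$ or $\cS_j$ means that the terms with $xy=0$, or with $z=0$, are omitted. We define
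\begin{align*}
\cD_\Lambda(G)&:=\cS(G)-\cS_0(G)-\cS_1(G)-\cS_2(G)+2V\hat G(0),\\
\cD^*_\Lambda(G)&:=\cS^*(G)-\cS^*_0(G)-\cS^*_1(G)+V\hat G(0),\\
\cC_\Lambda(G)&:=V\sum_{\xi\ne0,\ (\xi,\xi)\in\Lambda^*}\hat G(\xi,\xi).
\end{align*}
For smooth $G$ with compact support, Poisson summation gives
\begin{equation}\label{eq:additive}
\cD_\Lambda(G)=V\sum_{\xi\in\Lambda^\circ}\hat G(\xi),\qquad\cC_\Lambda(G)=\cS_2(G)-V\hat G(0).
\end{equation}

\begin{lemma}\label{lem:crude}
Assume that $|G(x,y)|\le H_\infty(ax,a'y)^{-3/4}$ with $|a|,|a'|\asymp1$, and that $G$ vanishes for $|x|+|y|<R$, where $R\ge0$. Then the four terms of $\cD_\Lambda^*(G)$ converge absolutely and are $O((mn)^C\br R^{-\delta})$.
\end{lemma}

\begin{proof}
We have $H_\infty^{-3/4}\le(\|xy\|\max\{1,\|x+y\|\})^{-3/4}$. Since $3/4>2/3$, this majorant is integrable, even after multiplication by $\br{x,y}^\delta$. The coordinates over which we sum are at distance $\gg1/(mn)$ from $0$ and from each other. So the sums are bounded by $(mn)^C$ times the corresponding integrals.
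\end{proof}

For large $\Re s$, we deduce from \eqref{eq:expansion} and the symmetry in $x,y$ that
\begin{equation}\label{eq:split}
Z(s)=2A(s)-A_0(s)+D(s)+R(s),
\end{equation}
where
\begin{align*}
A(s)&:=\sum_{x\in K^\times}\int_{\AAA_K}(\phi_{2s,s}f)(x,y)\dd y,&A_0(s)&:=\int_{\AAA_K^2}\phi_{2s,s}f,\\
D(s)&:=\sum_\Lambda\frac{c_\Lambda\,\cC_\Lambda(f)}{(m^2n)^s},&R(s)&:=\sum_\Lambda\frac{c_\Lambda(\cD^*_\Lambda(f)-\cC_\Lambda(f))}{(m^2n)^s}.
\end{align*}
The convergence of $\cC_\Lambda(f)$ is part of Lemma~\ref{lem:diagonal} below.

Fix a smooth function $\eta$ supported in $[1/2,2]$ with $\sum_{j\ge0}\eta(u/2^j)=1$ for $u\ge1$. Put $\eta_0(u):=u^{-2s}\eta(u)$ and $\eta_1(u):=(u^{1-s}\eta(u))'$, and let
\[
\Sigma(M,N):=\sum_\Lambda c_\Lambda\,\eta_0\Bigl(\frac mM\Bigr)\eta_1\Bigl(\frac nN\Bigr)\bigl(\cD^*_\Lambda(f)-\cC_\Lambda(f)\bigr).
\]
This finite sum is holomorphic for $\Re s>3/4$. With $M,N$ running over $1,2,4,\dots$, we have
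\begin{equation}\label{eq:blocks}
(1-s)R(s)=\sum_{M,N}(M^2N)^{-s}\Sigma(M,N).
\end{equation}

\section{The additive summation}\label{sec:first}

\begin{prop}\label{prop:first}
There is an absolute constant $\lambda\in[0,1/5)$ such that, for $\Re s\ge3/4$,
\[
\Sigma(M,N)\ll|s|^CM^{1+\lambda+\epsilon}N^{1+\epsilon}.
\]
For the Euclidean height, one may take $\lambda=0$.
\end{prop}

In the rest of this section, implied constants may contain a factor $|s|^C$.

\subsection{Decomposing the archimedean height}
We choose a smooth partition of unity on $\CC^2$. Its \emph{central} member is supported in a large fixed ball, and for it we put $l:=x$ and $X:=Y:=1$. Every other member $\Omega$ is attached to a form $l\in\{x,y,x+y\}$ and to powers of two $X\le Y$, with $Y$ large. Here $X\ge1/Y$ if $l\in\{x,y\}$, and $X\ge1$ if $l=x+y$. On the support of $\Omega$, the other two forms have absolute value $\asymp Y$, and $|l|\asymp X$. For the smallest value of $X$, we only require $|l|\ll X$.

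The \emph{adapted coordinates} are $(l/X,(x+y)/Y)$ if $l\in\{x,y\}$, and $(l/X,y/Y)$ otherwise. Derivatives, norms and measures of supports will refer to them. We arrange that the $\Omega$ have uniformly bounded supports and derivatives. Since $H_\infty\asymp(XY^2)^2$ on the support of $\Omega$, the function
\[
F:=(XY^2)^{3/2}\,\Omega f
\]
is bounded. For the Euclidean height, so are all its derivatives, and we put $F^{(t)}:=F$ for all $t$.

For the Weil height, let $u_j:=\log|l_j|$. Then $f=\exp(-2sh(u_0,u_1,u_2))$ with
\[
h:=\max\{u_0^++u_1^+,\ u_0+u_1+u_2\}.
\]
The walls between the cones of linearity of $h$ lie in the kernels of six forms $\ell$. These are the \emph{flat} forms $u_0,u_1,u_2$ and the \emph{curved} forms $u_0+u_2$, $u_1+u_2$, $u_0+u_1+u_2$. Each is $\log|g|$ for a squarefree binary form $g$.

Let $h_t$ be the convolution of $h$ with $t^3\varphi(t\,\cdot)$, where $\varphi$ is a smooth even probability density on $\RR^3$ supported in the ball of radius $1/10$. Then $h_t-h\ll1/t$, and $h_t=h$ at distance more than $1/(10t)$ from the walls. Define $F^{(t)}$ like $F$, with $h_t$ in place of $h$. Near a point where $l_j=0$, the function $h_t$ does not depend on $u_j$. So $F^{(t)}$ is smooth.

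For both heights, $F^{(4)}$ has bounded derivatives, and
\[
F=F^{(4)}+\sum_{t=4,8,16,\dots}F_t,\qquad F_t:=F^{(2t)}-F^{(t)}.
\]
The derivatives of $F_t$ of order $k$ are $O(t^{k-1})$, and its support has measure $O(1/t)$.

A \emph{corner term} is a smooth function with derivatives $O(t^{k-1})$ whose support has measure $O(t^{-2+\epsilon})$. For $4/t\le\rho\le1$, a \emph{wall term} for $\ell$ is a function
\[
t^{-1}\Psi(t\ell)\,w
\]
whose support has measure $O(\rho^{1-\epsilon}/t)$, where $\Psi$ is supported in $[-2,2]$ and has bounded derivatives, and $w$ has derivatives $O(\rho^{-k})$. If $\ell=u_0+u_1+u_2$, we also require $|u_0|\ge\rho$ on the support. Fix a smooth $\theta:\RR\to[0,1]$ that is $1$ on $[-1,1]$ and supported in $[-2,2]$.

\begin{lemma}\label{lem:atoms}
For the central member, $F_t$ is the sum of a corner term and $O(\log t)$ wall terms. The same holds for $t^{-1}\theta(t\ell)w$, with $w$ a fixed smooth function of compact support. For the other members, $F_t$ is zero or a wall term with $\rho=1$. This term is flat if $l=x+y$. Otherwise it is curved, and $XY\asymp1$.
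\end{lemma}

\begin{proof}
For a noncentral member, $h=u_1+(u_0+u_2)^+$ if $l=x$, and $h=u_0+u_1+u_2^+$ if $l=x+y$. The case $l=y$ is symmetric. This gives the claims about these members.

For the central member, put $\theta_{\ell,\rho}:=\prod_{\ell'\ne\ell}(1-\theta(\ell'/\rho))$. On the support of $F_t$, some form $\ell$ satisfies $|\ell|\le1/t$. Hence
\[
F_t-\sum_\ell\theta(t\ell)\,\theta_{\ell,4/t}\,F_t
\]
is supported where two forms are $O(1/t)$. Write $\theta_{\ell,4/t}$ as the sum of $\theta_{\ell,1}$ and the differences $\theta_{\ell,\rho}-\theta_{\ell,2\rho}$ for dyadic $\rho\in[4/t,1/2]$. Split further according to the signs of the $\ell'$. On each resulting piece, $h_t$ and $h_{2t}$ differ from one linear form by $t^{-1}$ times smooth functions of $t\ell$. So the piece has the shape of a wall term. The same cutoffs apply to $t^{-1}\theta(t\ell)w$.

It remains to show that the conditions $\ell\ll1/t$ and $\ell'\ll\rho$ define a set of measure $O(\rho^{1-\epsilon}/t)$ in a fixed ball. A nontrivial integral combination of $\ell$ and $\ell'$ equals $\log|r(x/y)|$, where $r(\zeta)=\zeta^a(1+\zeta)^b$ is nonconstant. All critical points of $r$ on $\PP^1(\CC)$ other than its zeros and poles are simple. So $(x:y)$ lies in a set of measure $O(\rho\log(2/\rho))$. For each direction, the first condition confines the radius to an interval of length $O(1/t)$.
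\end{proof}

We can now dispose of the term $D(s)$.

\begin{lemma}\label{lem:diagonal}
For $\Re s\ge3/4$, the series $\cC_\Lambda(f)$ converges absolutely, and
\[
{\sum}'|c_\Lambda\,\cC_\Lambda(f)|\ll M^{2+\epsilon}N^{1/2}.
\]
The function $D(s)/\zeta_K(2s-1)$ is holomorphic and of polynomial growth for $\Re s>3/4$.
\end{lemma}

\begin{proof}
One of the adapted coordinates is $x+y$ divided by a number $\ge1$. So the frequencies $(\xi,\xi)$ with $\xi\in\OO_K$ become well-spaced points of one coordinate axis, of size at least $|\xi|$. The argument of Lemma~\ref{lem:L2} gives
\[
\sum_{\xi\in\OO_K}|\hat F_t(\xi,\xi)|\br\xi^{1/4}\ll(XY)^2\,t^{5/4}\,t^{-3/2},
\]
where $(XY)^2$ is the Jacobian. For $F^{(4)}$, it gives $O((XY)^2)$. Since $(XY^2)^{-3/2}(XY)^2\le Y^{-1/2}$, we can sum over $t$ and $\Omega$ to obtain
\begin{equation}\label{eq:diag}
\sum_{\xi\in\OO_K}|\hat f(\xi,\xi)|\br\xi^{1/4}\ll1.
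\end{equation}

By \eqref{eq:rows}, $(\xi,\xi)\in\Lambda^*$ implies $\xi\in\OO_K$. For fixed $\xi\ne0$, the sum of $c_\Lambda Vm^{-\alpha}n^{-\beta}$ over these $\Lambda$ is an Euler product. Up to its coefficient, a local term equals
\[
q^{-\iota+(1-\alpha)(e_1+e_3+e_5)+(2-\alpha-\beta)e_2-\beta(e_4+e_6)}.
\]
Let $\Re\alpha>3/2$ and $\Re\beta\ge1/2$. Then each local series is absolutely bounded. If $\p\nmid\xi$, the terms with $\ee$ supported in $\{5\}$ add up to $(1-q^{-\alpha})/(1-q^{1-\alpha})$. All other terms then have $\kk\ne0$, and they contribute $O(q^{-1-\delta})$. So the product is $\zeta_K(\alpha-1)$ times a holomorphic function that is $O(|\xi|^\epsilon)$. For $\Re\alpha>2$, the series converges absolutely with the bound $O(|\xi|^\epsilon)$. Combine this with \eqref{eq:diag}, for $(\alpha,\beta)=(2+\epsilon,1/2)$ and for $(\alpha,\beta)=(2s,s)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:first}}
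Fix $\Omega$ and let $\cB:=2MNY$. We write $\lesssim$ for an inequality up to a factor $O(\cB^\epsilon)$. Put
\[
\cN(G):=\frac1{MN}{\sum}'|c_\Lambda\,\cD_\Lambda(G)|,\qquad J:=\begin{cases}Y\max\{1,X\}&\text{if }l\in\{x,y\},\\(XY)^2&\text{if }l=x+y.\end{cases}
\]
We will prove that
\begin{equation}\label{eq:goal}
\cN(F)\lesssim JM^\lambda.
\end{equation}

Let us first see why this suffices. The second identity in \eqref{eq:additive} extends to $F$ by the preceding proof. Therefore
\[
\cD^*_\Lambda(F)-\cC_\Lambda(F)=\cD_\Lambda(F)-\mathcal E_0-\mathcal E_1+F(0),
\]
where $\mathcal E_j$ is the sum of $F$ over $\Lambda\cap\{l_j=0\}$ minus the term $z=0$ of $\cS_j(F)$. The restriction of $F$ to an axis is continuous, and smooth apart from a possible kink along a circle. Its Fourier transform in the adapted coordinate is thus $O(\br\xi^{-5/2})$. A dilated fractional ideal of covolume $c$ has $O(T^2/c)$ nonzero points with $|\xi|\le T$. Poisson summation therefore gives $\mathcal E_j\ll1$. Finally, $(XY^2)^{-3/2}J\le Y^{-1/2}$, and there are $O(\log2Y)$ members for each $Y$. So the proposition follows from \eqref{eq:count} and \eqref{eq:goal} by summing over $\Omega$, as permitted by Lemma~\ref{lem:crude}.

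\emph{Truncation.} We have $\cN(G)\ll\cB^C\sup|G|$ for the functions in question. So we may discard all $F_t$ with $t$ larger than a fixed power of $\cB$. For the remaining smooth functions we use \eqref{eq:additive}. By rapid decay, frequencies larger than a fixed power of $\cB$ are negligible.

\emph{Mean square bounds.} Transport the measure $\mu$ of Lemma~\ref{lem:measure} to adapted coordinates, and multiply it by the Jacobian $(XY)^2$. If $l\in\{x,y\}$ and $T_0=T_1$, the hypotheses of Lemma~\ref{lem:L2} hold with $a_1\lesssim(XY)^2\max\{1,X^{-2}\}$ and $a_2\lesssim1$. If $l=x+y$ or $\Omega$ is central, they hold for all $T_0,T_1$ with $a_1,a_2\lesssim(XY)^2$. In the central case, this is true in any fixed linear coordinates. We always have $\sqrt{a_1a_2}\lesssim J$.

It follows that $\cN(F^{(4)})\lesssim J$, which proves \eqref{eq:goal} with $\lambda=0$ for the Euclidean height. For a corner term $G$, take $a_3\lesssim t^{-2}$ and $T_0=T_1=t$ to get $\cN(G)\lesssim J$. A wall term has $a_3\lesssim t^{-3/2}\rho^{1/2}$. If it is flat, then $\ell$ depends on one coordinate only. So we may take $T_0=t$ and $T_1=1/\rho$, and we get $\cN(G)\lesssim J(t\rho)^{-1/2}\le J$. If it is curved, we only get
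\begin{equation}\label{eq:curved1}
\cN(G)\lesssim J(t\rho)^{1/2}.
\end{equation}

\emph{Cancellation in the curved terms.} Let $G$ be a curved wall term, so that $XY\asymp1$. Integrating over the level sets of $\ell=\log|g|$, we write
\[
\hat G(\xi)=t^{-2}\int\Psi(\tau)\,I_\tau(e^{\tau/(dt)}\xi)\dd\tau,\qquad d=\deg g,
\]
with $I_\tau$ as in Lemma~\ref{lem:vdC}. The condition on flexes holds. Indeed, a quadratic $g$ has none, and the flexes of $xy(x+y)$ satisfy $x^2+xy+y^2=0$, hence $u_0=0$.

In adapted coordinates, the frequencies $|\xi|>t\cB^\epsilon$ are negligible, and those with $|\xi|\ll1$ contribute $\lesssim t^{-2}$. For the rest, we apply Lemma~\ref{lem:vdC} to each $\Lambda^*$, whose covolume is $\asymp V\ll M\max\{1,V/m\}$. Then we sum over $\Lambda$ by Lemma~\ref{lem:measure}(1). With $T$ running over powers of two, we obtain
\[
\cN(G)\lesssim\frac{\rho^{-C}}{t^2}\sum_{1\le T\le t\cB^\epsilon}T^{5/2}\Bigl(\frac{M^{3/4}}{T^2}+\frac1T\Bigr)^\delta\lesssim\rho^{-C}t^{1/2}\Bigl(\frac{M^{3/4}}{t^2}+\frac1t\Bigr)^\delta.
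\]
A weighted geometric mean with \eqref{eq:curved1} eliminates $\rho$. So there is an absolute constant $\delta_1\in(0,1/4]$ with
\[
\cN(G)\lesssim Jt^{1/2}\bigl(M^{3/4}t^{-2}+t^{-1}\bigr)^{\delta_1}.
\]
The right-hand side increases with $t$. Let $t_*\ge4$ be a power of two with $t_*\asymp M^{2/5+\delta_1/50}$, and let $\lambda:=1/5-\delta_1/25$. Then
\begin{equation}\label{eq:curved2}
\cN(G)\lesssim JM^\lambda\quad\text{for }t\le t_*,\qquad\text{and}\qquad Mt_*^{-2}\asymp M^\lambda.
\end{equation}

\emph{The curved terms with $t>t_*$.} Fix a curved form $\ell$, and let $G$ be the sum of its wall terms with $t>t_*$. Near the part of the wall that meets the support of $\Omega$, each $|l_j|$ has a fixed order of magnitude $Z_j$. In the central case, this holds because all $u_j$ are bounded above, and because the wall in $u_0+u_2=0$ has $u_1\ge0$, and symmetrically. Thus
\[
|G|\ll G^+:=t_*^{-1}\theta(t_*\ell)\,w,
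\]
where $w\ge0$ has bounded derivatives and $|l_j|\asymp Z_j$ on its support. Since $\cS$ and the $\cS_j$ are positive functionals,
\[
|\cD_\Lambda(G)|\ll\cS(G^+)+\sum_j\cS_j(G^+)+2V\widehat{G^+}(0)=\cD_\Lambda(G^+)+2\sum_j\cS_j(G^+).
\]
By Lemma~\ref{lem:atoms} and the bounds already proved, $\cN(G^+)\lesssim JM^\lambda$.

In $\cS_j(G^+)$, only $O(Z_j^2/\N(l_j(\Lambda)))$ values of $z$ occur, because $z\ne0$. In adapted coordinates, the restrictions of $g$ to the lines $l_j=z$ range over a compact set of nonconstant polynomials of degree at most $2$. So the condition $\ell\ll1/t_*$ cuts out an area $O(t_*^{-1}\log t_*)$ on each line. Returning to the original coordinates, $\int_{l_j=z}G^+\lesssim Z_j^{-2}t_*^{-2}$, and hence $\cS_j(G^+)\lesssim Vt_*^{-2}$. By \eqref{eq:count} and \eqref{eq:curved2}, we conclude that $\cN(G)\lesssim JM^\lambda$. This proves \eqref{eq:goal}.\qed

\section{The multiplicative summation}\label{sec:second}

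\begin{prop}\label{prop:second}
For $\Re s\ge3/4$, we have
\[
\Sigma(M,N)\ll|s|^CM^{2+\epsilon}N^{1/2+\epsilon}.
\]
\end{prop}

Let $t$ be large. Let $\varphi$ be a smooth probability density on $\CC^\times$, supported in $|a-1|\le1/t$, with derivatives $O(t^{k+2})$. Put
\[
f^\natural(x,y):=\iint f(ax,a'y)\varphi(a)\varphi(a')\dd^\times a\dd^\times a'.
\]
Its Mellin transform satisfies
\begin{equation}\label{eq:decay}
\tilde f^\natural(\nu;w_0,w_1)\ll_k|\tilde f(\nu;w_0,w_1)|\,\bigl(1+\br{\nu,w_0,w_1}/t\bigr)^{-k}
\end{equation}
for every $k$. For large $\Re\alpha$ and $\Re\beta$, define
\[
\cZ(\alpha,\beta):=\sum_\Lambda c_\Lambda m^{-\alpha}n^{-\beta}\,\cD^*_\Lambda(f^\natural).
\]

\begin{lemma}\label{lem:Z}
The function $(1-\beta)\cZ(\alpha,\beta)$ extends holomorphically to $\Re\alpha>2$, $\Re\beta>1/2$, with polynomial growth. For $\Re\alpha=2+\epsilon$ and $\Re\beta=1/2+\epsilon$, it is $O(|s\beta|^Ct^\epsilon)$.
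\end{lemma}

\begin{proof}
Let $\Re\alpha,\Re\beta$ be large. Apply \eqref{eq:poisson} to $\phi_{\alpha,\beta}f^\natural$ in both variables, on the lines $\Re w_0=\Re w_1=1+\epsilon$. This is justified by \eqref{eq:decay} and Lemmas~\ref{lem:mellin}, \ref{lem:euler} and~\ref{lem:crude}. Since $f^\natural$ is invariant under rotating $x$ and $y$ by the same angle, only pairs for which $\chi_0\chi_1$ is a character of the class group occur.

Move both lines to real part $1/2$. We meet poles only at $w_j=1$ with $\chi_j=1$. Taking the residue at such a pole replaces the sum over $K^\times$ in the corresponding variable by the integral over $\AAA_K$. By the definition of $\cD_\Lambda^*$, what remains is exactly
\begin{equation}\label{eq:Zint}
\cZ(\alpha,\beta)=\Bigl(\frac\gamma{2\pi i\kappa}\Bigr)^2\sum_{\chi_0,\chi_1}\iint_{\Re w_0=\Re w_1=1/2}\tilde\phi\cdot\tilde f^\natural(\nu(\chi_0);w_0,w_1)\dd w_0\dd w_1.
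\end{equation}

On these lines, \eqref{eq:region} holds for $\Re\alpha>2$ and $\Re\beta>1/2$. Moreover, $s_1,s_2,s_3$ have real part greater than $3/2$, while $\Re s_5=\Re\alpha$ and $\Re s_4=\Re s_6=\Re\beta$. So the terms with $\chi_0\ne\chi_1$ are holomorphic in the whole region.

For $\chi_0=\chi_1$, there are poles at $w_0-w_1=\pm(1-\beta)$. For $\Re\beta$ slightly larger than $1$, move the line of $w_0$ a little to the left, past the pole $w_0=w_1+1-\beta$. The new double integral is holomorphic near $\Re\beta=1$. The residue is an integral over $\Re w_1=1/2$; let $\cZ_1$ be its sum over $\chi_0$. Here $s_4=1$, $s_6=2\beta-1$ and $\Re s_7=3/2-\Re\beta$. So \eqref{eq:region} still holds, $s_1,s_2,s_3$ have real part greater than $1$, and $\Re s_5>1+\Re\beta$. There are $O(\N\ff^\epsilon)$ characters of conductor $\ff$ whose square is a class group character. By the convexity bound, $\cZ_1$ therefore converges for $1/2<\Re\beta<1+\delta$. Its only singularity there is the simple pole of $\zeta_K(2\beta-1)$.

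Once $\Re\beta<1$, we move the line of $w_0$ back and cross the other pole. By symmetry, $\cZ=\cZ_0+2\cZ_1$ for $1/2<\Re\beta<1$, where $\cZ_0$ is the right-hand side of \eqref{eq:Zint}. This proves the first claim.

Now let $\Re\alpha=2+\epsilon$ and $\Re\beta=1/2+\epsilon$. Lemma~\ref{lem:mellin}(1) and the convexity bound give
\[
\cZ_1\ll|s\beta|^C\sum_\ff\N\ff^{-3/2+1/4+2\epsilon}\int_\RR\br\tau^{-2+1/2+3\epsilon}\dd\tau\ll|s\beta|^C.
\]
By Lemma~\ref{lem:euler} and the inequality of arithmetic and geometric means,
\[
\cZ_0\ll\sum_{i\in\{4,6,7,8\}}\ \sum_{\chi_0,\chi_1}\N\ff^{-2-\epsilon/2}\iint|L(s_i,\psi_i)|^4\,|\tilde f^\natural|\,|\mathrm dw_0\,\mathrm dw_1|.
\]
Each $s_i$ here depends on only one of $w_0$, $w_1$ and $w_0-w_1$. We integrate over the other direction by Lemma~\ref{lem:mellin}(2) and \eqref{eq:decay}. For given $\ff$, each $\psi_i$ arises from $O(\N\ff^{\epsilon/10})$ pairs. Its conductor divides $\ff$, and $|\nu(\psi_i)|\asymp|\nu(\chi_0)|$. With $T$ running over powers of two, Lemma~\ref{lem:moments} yields
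\[
\cZ_0\ll|s\beta|^C\sum_\ff\sum_{T\ge1}\frac{(\N\ff\,T^2)^{1+\epsilon/4}}{\N\ff^{2+\epsilon/2}\,T^2\,(1+T/t)}\ll|s\beta|^Ct^\epsilon.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:second}}
The contribution of $\cC_\Lambda(f)$ is acceptable by Lemma~\ref{lem:diagonal}. Let $|x|+|y|\le t^{1/2}$, and let $a,a'$ be in the support of $\varphi$. Then $ax+a'y=x+y+O(t^{-1/2})$. As $H_\infty\ge\|xy\|$, it follows that
\[
f(ax,a'y)-f(x,y)\ll|s|t^{-1/2}H_\infty(x,y)^{-3/4}.
\]
Applying Lemma~\ref{lem:crude} in this region and in its complement gives $\cD^*_\Lambda(f-f^\natural)\ll|s|(mn)^Ct^{-\delta}$. So we may replace $f$ by $f^\natural$, taking for $t$ a large fixed power of $2MN$. By Mellin inversion, the resulting sum is
\[
\frac1{(2\pi i)^2}\iint\tilde\eta(\alpha-2s)\,\tilde\eta(\beta-s)\,(1-\beta)\cZ(\alpha,\beta)\,M^\alpha N^\beta\dd\alpha\dd\beta,
\]
where $\tilde\eta$ is the Mellin transform of $\eta$ and decays rapidly. Move the lines to $\Re\alpha=2+\epsilon$ and $\Re\beta=1/2+\epsilon$, and apply Lemma~\ref{lem:Z}.\qed

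\section{The main terms}\label{sec:main}

It remains to continue $A(s)$ and $A_0(s)$, which converge absolutely for $\Re s>1$. In this section $(\alpha,\beta,w_0,w_1)=(2s,s,w,1)$, so that $s_8=1$ and
\[
(s_1,\dots,s_7)=(2s-1,\ 3s-1-w,\ 2s-w,\ s+w-1,\ 2s-w,\ s+1-w,\ w).
\]
For a character $\chi$ of the class group, take $(\chi_0,\chi_1)=(\chi,1)$ and put
\[
\mathcal F_\chi(s,w):=\frac{\gamma^2}\kappa\,\tilde f(0;w,1)\prod_{i=1}^7L(s_i,\psi_i)\prod_\p Q_\p.
\]
The integral over $y$ in $A(s)$ is invariant under rotations of $x$ and under multiplication of $x$ by local units. Also $\mathrm dy=(1-1/q)|y|_\p\,\mathrm d^\times y$ at $\p$, and $\mathrm dy=\gamma\|y\|\,\mathrm d^\times y$ at infinity. So \eqref{eq:poisson} and Lemma~\ref{lem:euler} give, for $1<c<\Re s$,
\begin{equation}\label{eq:A}
A(s)=\sum_\chi\frac1{2\pi i}\int_{\Re w=c}\mathcal F_\chi(s,w)\dd w,\qquad A_0(s)=\Res_{w=1}\mathcal F_1(s,w).
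\end{equation}
We need two more residues,
\[
A_1(s):=\Res_{w=2-s}\mathcal F_1(s,w),\qquad A_2(s):=-\Res_{w=3s-2}\mathcal F_1(s,w).
\]
Each $A_j$ is $\gamma^2\tilde f$ times six Dedekind zeta functions and the Euler product $\prod_\p Q_\p$. We call a function \emph{tame} in an open vertical strip if it is holomorphic there and has polynomial growth in every closed substrip.

\begin{lemma}\label{lem:residues}
The function $(s-1)^6A_0(s)$ is tame in $3/4<\Re s<6/5$, and $(5s-4)\zeta_K(5s-3)A_2(s)$ is tame in $3/4<\Re s<1$. In $3/4<\Re s<6/5$, we have
\begin{equation}\label{eq:A1}
\begin{split}
A_1(s)={}&\gamma^2\tilde f(0;2-s,1)\,\zeta_K(2-s)\zeta_K(2s-1)^2\zeta_K(3s-2)^2\zeta_K(4s-3)\\
&\times\frac{\zeta_K(9s-6)}{\zeta_K(6s-4)^2\zeta_K(5s-3)^3}\,Q(s).
\end{split}
\end{equation}
Here $\tilde f(0;2-s,1)$ and the absolutely convergent product
\begin{equation}\label{eq:Q}
Q(s):=\prod_\p\frac{1-q^{6-9s}}{(1-q^{4-6s})^2(1-q^{3-5s})^3}\,Q_\p
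\end{equation}
are tame, and $Q_\p$ is given by \eqref{eq:Qp} with
\[
(X_1,\dots,X_8)=(q^{1-2s},\,q^{3-4s},\,q^{2-3s},\,q^{-1},\,q^{2-3s},\,q^{1-2s},\,q^{s-2},\,q^{-1}).
\]
Moreover, $Q(7/9)>0$.
\end{lemma}

\begin{proof}
In all three cases, the $\Re s_i$ are positive in the stated strip. So $\tilde f$ is tame by Lemma~\ref{lem:mellin}(1), and the last term of \eqref{eq:Qp} is $O(q^{-1-\delta})$.

For $A_0$, condition \eqref{eq:region} holds. For $A_2$, only $s_1,s_4,s_7$ have real part less than $1$. These vertices form a path with ends $1$ and $7$, so $Q_\p=1-q^{3-5s}+O(q^{-1-\delta})$.

For $A_1$, every nonadjacent pair containing $4$, $7$ or $8$ satisfies the inequality in \eqref{eq:region}. At $s=3/4$, we have $s_2=0$, $s_3=s_5=1/4$ and $s_1=s_6=1/2$. We list the nonempty sets $J\subset\{1,2,3,5,6\}$ that do not span a tree and have $\sum_{i\in J}s_i<1$ at this point.
\[
\begin{array}{c|c|c}
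J&\sum_{i\in J}s_i&\text{coefficient in \eqref{eq:Qp}}\\\hline
\{2,6\},\ \{3,5\}&6s-4&-1\\
\{1,3\},\ \{1,5\},\ \{5,6\}&5s-3&-1\\
\{2,5,6\}&9s-6&+1
\end{array}
\]
Hence
\[
Q_\p=1-2q^{4-6s}-3q^{3-5s}+q^{6-9s}+O(q^{-1-\delta}).
\]
The three powers of $q$ are $O(q^{-1/2-\delta})$ for $\Re s>3/4$. So \eqref{eq:Q} converges absolutely, and \eqref{eq:A1} follows. At $s=7/9$, every factor of \eqref{eq:Q} is positive by Lemma~\ref{lem:euler}.
\end{proof}

\begin{prop}\label{prop:A}
Let $c\in\{1/2,\,11/20\}$. Up to $\zeta_K(2s-1)$ times a tame function, $A(s)$ continues to
\[
\begin{cases}A_0(s)+A_1(s)&\text{in }(2+c)/3<\Re s<6/5,\\A_0(s)+A_1(s)+A_2(s)&\text{in }(1+c)/2<\Re s<(2+c)/3.\end{cases}
\]
These four strips cover $3/4<\Re s<6/5$.
\end{prop}

\begin{proof}
For $1<\Re s<6/5$, move the line in \eqref{eq:A} to $\Re w=c$. We cross the poles $w=1$ and $w=2-s$, which occur only for $\chi=1$. The factor $L(s_1,\psi_1)=\zeta_K(2s-1)$ can be taken out of the integral.

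Let $(1+c)/2<\Re s<6/5$. On the new line, $s_3,s_5,s_6$ have real part greater than $1$, while $\Re s_2>3/4$ and $1/4<\Re s_4<3/4$. Condition \eqref{eq:region} holds, because $s_1+s_7$, $s_2+s_4$ and $s_2+s_7$ have real part greater than $1$.

Consider the range $|w|\asymp T$, ignoring powers of $|s|$ and $T^\epsilon$. Lemma~\ref{lem:moments} and the functional equation bound the integrals of $|L(s_7,\psi_7)|^2$ and $|L(s_4,\psi_4)|^2$ by $T$ and $T^2$. Furthermore, $L(s_2,\psi_2)\ll T^{1/4}$ and $\tilde f\ll T^{-2}$. By the Cauchy--Schwarz inequality, the range contributes $O(T^{-1/4})$. So the integral is tame on both sides of $\Re s=(2+c)/3$. When $s$ crosses that line, the pole $w=3s-2$ crosses the contour from right to left, which adds $A_2(s)$.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:zeta}}
Take the geometric mean of Propositions~\ref{prop:first} and~\ref{prop:second} with weights $1/(2-\lambda)$ and $(1-\lambda)/(2-\lambda)$. With $\sigma_0$ as in \eqref{eq:sigma0}, this gives
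\[
\Sigma(M,N)\ll|s|^C(M^2N)^{\sigma_0+\epsilon}.
\]
We have $3/4\le\sigma_0<7/9$, because $0\le\lambda<1/5$. By \eqref{eq:blocks}, $(s-1)R(s)$ is tame in $\Re s>\sigma_0$.

Insert this, Lemma~\ref{lem:diagonal} and Proposition~\ref{prop:A} into \eqref{eq:split}. Up to $(s-1)^{-1}$ times a tame function, $Z(s)$ equals
\begin{equation}\label{eq:final}
A_0(s)+2A_1(s)\qquad\text{or}\qquad A_0(s)+2A_1(s)+2A_2(s)
\end{equation}
in the parts of the respective strips with $\Re s>\sigma_0$. The continuation and the description of the poles now follow from Lemma~\ref{lem:residues}.

If $\zeta_K(2/3)\zeta_K(8/9)\ne0$, the only singular factor at $s=7/9$ is $\zeta_K(9s-6)$ in \eqref{eq:A1}. It has residue $\kappa/9$. With Lebesgue measure on $\CC^2$,
\begin{equation}\label{eq:arch}
\gamma^2\tilde f(0;2-s,1)=\frac4{|\Delta_K|}\int_{\CC^2}\frac{\|x\|^{1-s}}{H_\infty(x,y)^s}.
\end{equation}
Therefore the residue of $2A_1(s)/s$ at $7/9$ is $c'_{S,H}$.\qed

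\subsection{Proof of Theorem~\ref{thm:main}}
By Landau's theorem, the series $Z(s)$ converges for $\Re s>1$. Define $P$ by
\[
BP(\log B):=\Res_{s=1}Z(s)B^s/s.
\]
At $s=w=1$, all $X_i$ equal $1/q$, and $Q_\p=(1-1/q)^6(1+6/q+1/q^2)$. The six zeta factors of $A_0$ are $\zeta_K(2s-1)^3\zeta_K(3s-2)\zeta_K(s)^2$, with leading term $\kappa^6(s-1)^{-6}/24$. Those of $A_1$ have leading term $-\kappa^6(s-1)^{-6}/144$. Since
\[
\frac1{5!}\Bigl(\frac1{24}-\frac2{144}\Bigr)=\frac1{4320},
\]
formulas \eqref{eq:final} and \eqref{eq:arch} show that $P$ has degree $5$ and leading coefficient $c_{S,H}$.

The function $1/\zeta_K$ has polynomial growth in $\Re s\ge\Theta+\epsilon$, and $(3+\Theta)/5\le(4+\Theta)/6\le5/6$. Hence $(s-1)^6(9s-7)Z(s)$ is tame in
\[
\Re s>\sigma_1:=\max\{\sigma_0,(4+\Theta)/6\}.
\]

For (1), bound the indicator function of $[0,1]$ above and below by smooth functions that differ from it only within $1/T$ of $1$. Apply Mellin inversion and move the line to $\Re s=6/7$. This gives $E(B)\ll B^{1+\epsilon}/T+B^{6/7}T^C$, and we take for $T$ a small power of $B$.

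For (2), we may assume that $\mathcal L:=\limsup|E(B)|B^{-7/9}$ is finite. Then the integral $\int_1^\infty E(B)B^{-s-1}\dd B$ converges for $\Re s>7/9$. It equals $Z(s)/s$ minus the principal part of this function at $1$. Multiplying by $s-7/9$ and letting $s$ decrease to $7/9$, we find $c'_{S,H}\le\mathcal L$.

For (3), Mellin inversion gives
\[
\int_0^\infty N_{U,H}(Bu)W(u)\dd u=\frac1{2\pi i}\int_{\Re s=2}\frac{Z(s)}s\,B^s\biggl(\int_0^\infty u^sW(u)\dd u\biggr)\dd s.
\]
The inner integral decays rapidly, so we may move the line to $\Re s=\sigma_1+\epsilon$. The pole at $1$ accounts for the average of $BP(\log B)$. For small $\epsilon$, we cross $s=7/9$ exactly when $\Theta<2/3$, and Theorem~\ref{thm:zeta} gives the residue there.\qed

\end{document}
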